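\documentclass[12pt,reqno]{amsart}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bonds}{\sum\nolimits^{\prime}}

\begin{document}
\title[Hyperbolic sigma model without convexity]
{Symmetry breaking in the hyperbolic sigma model without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spencer and Zirnbauer proved that in three or more dimensions the
lattice sigma model with target $\mathrm{H}^2$ has a second moment
which stays bounded in the thermodynamic limit, so that its
$\mathrm{SU}(1,1)$ symmetry is spontaneously broken. We give an
elementary proof of their theorem. The mean value property of
holomorphic functions and the Schwarz inequality bound the second
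moment by a fraction of itself plus a term of lower order. No
determinant, effective action or Brascamp--Lieb inequality is needed.
\end{abstract}
\maketitle

\section{Introduction}

Sigma models with a hyperbolic target entered the theory of disordered
electrons through the work of Wegner \cite{W,SW}, and they form the
non-compact bosonic part of Efetov's supersymmetric models \cite{E}.
The second moment of the spin plays the role of the averaged absolute
square of the Green's function of a random band matrix. A bound on
this moment which survives the removal of the regularization is the
counterpart of extended states. Such a bound was established by
Spencer and Zirnbauer \cite{SZ}, and the aim of this note is to derive
it by elementary means.

Let $\Lambda=(\mathbb{Z}/L\mathbb{Z})^d$ be a periodic box of side
$L\ge3$. Each site carries a spin $S_j=T_j\sigma_3T_j^{-1}$, where
$T_j\in\mathrm{SU}(1,1)$ and $\sigma_3=\mathrm{diag}(1,-1)$. These
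matrices make up the hyperbolic plane $\mathrm{H}^2$, whose invariant
measure we call $d\mu$. For $h>0$ put
\begin{equation}\label{action}
  A_\Lambda(S,h)=\tfrac12\bonds\Tr(S_iS_j)
  +\tfrac12\,h\sum\nolimits_{j\in\Lambda}\Tr(\sigma_3S_j)\;,
\end{equation}
where a primed sum runs over unordered pairs of nearest neighbors. We
write $\langle\,\cdot\,\rangle$ for the expectation in the probability
measure proportional to $\e^{-\beta A_\Lambda}\prod_jd\mu(S_j)$. Here
is the statement to be proved.

\begin{thm}[Spencer--Zirnbauer]\label{main}
Let $d\ge3$. There is a constant $C_0$ such that
\begin{equation}
  \big\langle(\Tr\sigma_3S_0)^2\big\rangle\le C_0
\end{equation}
whenever $\beta\ge3/2$ and $|\Lambda|h\ge1$.
\end{thm}

\begin{rem}
The proof gives $C_0=324^2$ for all $d\ge3$. It involves the
coefficient $\varepsilon=\beta h$ of the field term only through the
condition $\varepsilon|\Lambda|\ge1$, so it also covers the
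normalization $\varepsilon=h$ used in the later sections of \cite{SZ}.

The proportions of the box are left open in \cite{SZ}. Some
restriction is implicit there, because the lattice Green's function is
required to be bounded, and this fails for long thin boxes. We work
with cubes, and pass to boxes of bounded aspect ratio at the end of
Sect.~\ref{sect:green}.
\end{rem}

The original proof uses horospherical coordinates $(s,t)$ and
integrates out $s$. It then needs a lower bound on the Hessian of a
non-local effective action for $t$, the Brascamp--Lieb inequality
\cite{BL}, a Ward identity for the mean of $t$, a dyadic estimate for
a non-uniformly elliptic Green's function, and a comparison of two
regularizations. Brydges later noticed that the convexity of the
effective action follows at once from the matrix-tree theorem
\cite[Remark 2.3]{DSZ}. The shortest earlier argument we know of
combines his observation with the Brascamp--Lieb inequality, and it
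gives symmetry breaking for every $\beta>0$; see \cite{S} and the
survey \cite{BH}. Both arguments rest on showing that the $t$ field
is concentrated.

We shall make no separate estimate of the $t$ field. Put $v=\e^{-t}$
and $z=\frac12\Tr\sigma_3S$. The compact $\mathrm{U}(1)$ symmetry,
which the field $h$ leaves intact, gives the sum rule
\begin{equation}\label{sumrule}
  \langle v_0^3\rangle=1+3\langle v_0s_0^2\rangle
  =\tfrac12\big(3\langle z_0^2\rangle-1\big)\;.
\end{equation}
On the other hand, $s$ is Gaussian when $v$ is given, and the Schwarz
inequality and translation invariance show that
\begin{equation}\label{sketch}
  \langle v_0s_0^2\rangle\le\frac g\beta\,\langle v_0^3\rangle
  +\frac{\langle v_0^2\rangle}{\varepsilon|\Lambda|}\;,
\end{equation}
where $g$ is the diagonal value of the free lattice Green's function.
The two relations close when $\beta>3g$. Since $g<1/2$, this includes
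all $\beta\ge3/2$.

The ingredients have their own history. The coordinates and the
Gaussian nature of $s$ are taken from \cite{SZ}. Behind
(\ref{sumrule}) lies Laplace's integral for the Legendre polynomials.
Behind (\ref{sketch}) lies Thomson's principle with a non-random trial
flow. That device is familiar from transience proofs for reinforced
walks \cite{ST,DMR}, and a similar bound is used for gradient fields
in \cite{BS}; in those works the moments of the random environment are
supplied by a separate argument. Playing a sum rule against a Green's
function bound is the strategy of Fr\"ohlich, Simon and Spencer
\cite{FSS} for compact spins, and a self-consistent inequality in the
opposite direction underlies the Mermin--Wagner theorem of \cite{BHS}.
What appears to be new is that (\ref{sumrule}) turns Thomson's bound
into a closed inequality, so that no separate argument is required.

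The coordinates are set up in Sect.~\ref{sect:coords}. We prove
(\ref{sumrule}) in Sect.~\ref{sect:rot}, prove (\ref{sketch}) and
close the estimate in Sect.~\ref{sect:gauss}, and check that $g<1/2$
in Sect.~\ref{sect:green}. These sections quote no outside result.

One question we leave open is whether convexity can also be avoided
when $\beta\le3g$, a range outside Theorem~\ref{main}. An appendix,
which the proof does not use, shows that averaging over rotations
shortens the convexity argument as well.

\section{The model in half-plane coordinates}\label{sect:coords}

The matrix $S\sigma_3=TT^*$ is a positive element of
$\mathrm{SU}(1,1)$, so that
\[
  S\sigma_3=\begin{pmatrix}z&x-\ii y\\x+\ii y&z\end{pmatrix},\qquad
  z=\sqrt{1+x^2+y^2}\;,\qquad d\mu=\frac{dx\,dy}{z}\;.
\]
In these variables $\frac12\Tr\sigma_3S=z$ and
$\frac12\Tr S_iS_j=z_iz_j-x_ix_j-y_iy_j$. Define $v>0$ and
$s\in\mathbb{R}$ by
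\begin{equation}\label{w}
  w=v+\ii s=\frac{1+\ii y}{z+x}\;.
\end{equation}
Then $z+x=1/v$, $y=s/v$ and $z-x=(v^2+s^2)/v$. It follows that
$d\mu=v^{-2}dv\,ds$ and
\begin{equation}\label{z}
  z=\frac{1+v^2+s^2}{2v}\;,\qquad
  \tfrac12\Tr S_iS_j=\frac{v_i^2+v_j^2+(s_i-s_j)^2}{2v_iv_j}\;.
\end{equation}
By (\ref{z}) we have $v\le2z$, $|s|\le2z$ and
$\beta A_\Lambda\ge\varepsilon\sum_jz_j$. Hence every polynomial in
the variables $v_j,s_j,z_j$ has a finite expectation in finite volume.

\section{Averaging over rotations}\label{sect:rot}

For a function $F$ of one spin, let $[F]$ be its average over the
rotations of $(x,y)$ at fixed $z$. The Gibbs measure is unchanged when
all spins are rotated through the same angle. Therefore
$\langle F(S_0)\rangle=\langle[F](S_0)\rangle$.

\begin{lem}\label{lem:rot}
For every $z\ge1$,
\[
  [v]=1\;,\qquad[v^2]=z\;,\qquad[vs^2]=\tfrac12(z^2-1)\;,\qquad
  [v^3]=\tfrac12(3z^2-1)\;.
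\]
\end{lem}

\begin{proof}
Put $\zeta=(x-\ii y)/(1+z)$. Since $1+y^2=z^2-x^2$, cross-multiplying
shows that $w=(1-\zeta)/(1+\zeta)$. Thus $w$ is holomorphic in
$|\zeta|<1$ and equals $1$ at $\zeta=0$. Under rotations $\zeta$ runs
uniformly over a circle of radius less than $1$ about the origin, so
the mean value property gives $[w]=[w^2]=[w^3]=1$. The real parts of
these identities are
\[
  [v]=1\;,\qquad[v^2]=1+[s^2]\;,\qquad[v^3]=1+3[vs^2]\;.
\]
Averaging the relation $2zv=1+v^2+s^2$ now gives $z=[v^2]$.
Multiplying the same relation by $v$ before averaging gives
$2z^2=2+4[vs^2]$. The last two formulas of the lemma follow.
\end{proof}

\section{The variance of the $s$ field}\label{sect:gauss}

Let $\Delta$ be the discrete Laplacian of $\Lambda$. Let $G$ be the
solution of $-\Delta G=\delta_0-|\Lambda|^{-1}$ with $\sum_jG_j=0$,
and put $g=G_0$. Summation by parts gives, for every real function $f$
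on $\Lambda$,
\begin{equation}\label{parts}
  f_0=\bonds(G_i-G_j)(f_i-f_j)+|\Lambda|^{-1}\sum\nolimits_jf_j\;.
\end{equation}
In particular, the choice $f=G$ yields $\bonds(G_i-G_j)^2=g$.

\begin{lem}\label{lem:gauss}
For all $\beta>0$ and $\varepsilon>0$,
\[
  \langle v_0s_0^2\rangle\le\frac g\beta\,\langle v_0^3\rangle
  +\frac{\langle v_0^2\rangle}{\varepsilon|\Lambda|}\;.
\]
\end{lem}

\begin{proof}
By (\ref{z}), the conditional law of the field $s$ given the field $v$
is a centered Gaussian with covariance $D^{-1}$, where
\begin{equation}\label{D}
  (f,Df)=\beta\bonds\frac{(f_i-f_j)^2}{v_iv_j}
  +\varepsilon\sum\nolimits_j\frac{f_j^2}{v_j}\;.
\end{equation}
The Schwarz inequality applied to (\ref{parts}) gives
$f_0^2\le R\cdot(f,Df)$ with
\[
  R=\frac1\beta\bonds(G_i-G_j)^2\,v_iv_j
  +\frac1{\varepsilon|\Lambda|^2}\sum\nolimits_jv_j\;.
\]
For $f=D^{-1}\delta_0$, both $f_0$ and $(f,Df)$ are equal to
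$D^{-1}(0,0)$. Hence $D^{-1}(0,0)\le R$, and
$\langle v_0s_0^2\rangle\le\langle v_0R\rangle$. Finally,
$\langle v_0v_iv_j\rangle\le\langle v_0^3\rangle$ and
$\langle v_0v_j\rangle\le\langle v_0^2\rangle$ by H\"older's
inequality and translation invariance.
\end{proof}

We can now close the estimate. Let $X=\langle z_0^2\rangle^{1/2}$, so
that $1\le\langle z_0\rangle\le X<\infty$. With the values from
Lemma~\ref{lem:rot}, Lemma~\ref{lem:gauss} reads
\begin{equation}\label{closed}
  X^2-1\le\frac g\beta\,(3X^2-1)
  +\frac{2\langle z_0\rangle}{\varepsilon|\Lambda|}\;.
\end{equation}
For $\beta\ge3/2$ and $\varepsilon|\Lambda|\ge1$ this implies
$(1-2g)X^2\le1+2X\le3X$. Consequently
\begin{equation}\label{final}
  \big\langle(\Tr\sigma_3S_0)^2\big\rangle=4X^2
  \le\Big(\frac6{1-2g}\Big)^2\qquad\text{if }g<\tfrac12\;.
\end{equation}

\section{A bound on the free Green's function}\label{sect:green}

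Only a property of the lattice Laplacian remains to be checked. It is
here that the dimension enters.

\begin{lem}\label{lem:green}
For $d\ge3$ and $L\ge3$ we have
$g\le\frac14+\frac{19}{8\pi^2}<0.4907$.
\end{lem}

\begin{proof}
Let $n$ run over the integer points of $(-L/2,L/2]^d$. By Fourier
transformation,
\[
  g=L^{-d}\sum_{n\ne0}\frac1{\lambda(n)}\;,\qquad
  \lambda(n)=4\sum_{a=1}^d\sin^2(\pi n_a/L)\;.
\]
The function $\sin^{-2}u-u^{-2}=\sum_{k\ne0}(u+k\pi)^{-2}$ is even and
convex for $|u|\le\pi/2$, so it is at most its endpoint value
$1-4/\pi^2$. With $m=\max\{1,|n_1|,|n_2|,|n_3|\}$ we therefore have,
for $n\ne0$,
\[
  \frac1{\lambda(n)}\le\frac1{4\sin^2(\pi m/L)}
  \le\frac14-\frac1{\pi^2}+\frac{L^2}{4\pi^2m^2}\;.
\]
A given value of $m$ comes from at most $27m^2$ triples
$(n_1,n_2,n_3)$: there are $27$ for $m=1$, and at most $24m^2+2$
otherwise. Thus
\[
  g\le\frac14-\frac1{\pi^2}+\sum_{1\le m\le L/2}\frac{27m^2}{L^3}
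  \cdot\frac{L^2}{4\pi^2m^2}
  \le\frac14-\frac1{\pi^2}+\frac{27}{8\pi^2}\;.\qedhere
\]
\end{proof}

Hence $1-2g>1/54$, and (\ref{final}) proves Theorem~\ref{main} with
$C_0=324^2$.

\begin{rem}
The theorem extends to all periodic boxes whose aspect ratio is below
a fixed bound, with $C_0$ depending on that bound and on $d$. The
derivation of (\ref{final}) is unchanged. For such boxes $g$ is a
Riemann sum for the integral of $(4\sum_a\sin^2\pi k_a)^{-1}$ over
$[-\frac12,\frac12]^d$, and the points with $|k|\le\delta$ contribute
$O(\delta^{d-2})$ uniformly. So as $|\Lambda|\to\infty$, $g$ has the
same limit as for cubes, and $g\le0.495$ for all but finitely many
boxes. For the exceptional ones, dropping the first sum in (\ref{D})
gives $D^{-1}(0,0)\le v_0/\varepsilon$. Lemma~\ref{lem:rot} then
yields $X^2-1\le2X/\varepsilon$, whence $X\le1+2|\Lambda|$.
\end{rem}

\section{Appendix: Small $\beta$ and higher moments}

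If one is willing to use convexity, the identity $[v]=1$ removes the
need for any estimate of the $s$ field. The variables $t_j=-\ln v_j$
have a density proportional to $\e^{-E}$, with
\[
  E(t)=\beta\bonds\cosh(t_i-t_j)
  +\sum\nolimits_j(\varepsilon\cosh t_j-t_j)
  +\tfrac12\ln\mathrm{Det}\,D\;.
\]
We quote two results. The first is Brydges' observation that
$\ln\mathrm{Det}\,D$ is convex in $t$ \cite[Remark 2.3]{DSZ}. It gives
$E''\ge H=-\beta\Delta+\varepsilon$. The second is the exponential
form of the Brascamp--Lieb inequality \cite{BL}: if $E''\ge H$ for a
constant matrix $H>0$, and $\gamma=H^{-1}(0,0)$, then
\[
  \langle\e^{pt_0}\rangle\le
  \exp\big(p\langle t_0\rangle+\tfrac12p^2\gamma\big)
  \qquad(p\in\mathbb{R})\;.
\]
At $p=-1$ the left-hand side equals $1$ by Lemma~\ref{lem:rot}, so
$\langle t_0\rangle\le\gamma/2$. Since $z=[z+x]=[\e^t]$, Jensen's
inequality now gives
\[
  \langle z_0^p\rangle\le\langle\e^{pt_0}\rangle
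  \le\e^{p(p+1)\gamma/2}\;,\qquad
  \gamma\le\frac g\beta+\frac1{\varepsilon|\Lambda|}\;,
\]
for all $p\ge1$, all $\beta>0$, and periodic boxes of any shape.

\end{document}
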